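\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\OK}{\mathcal O_K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Ranks of universal forms and small class numbers]{Ranks of universal forms over real quadratic fields of small class number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lower bound for the rank of a universal quadratic lattice, not assumed to be classical, over a real quadratic field of discriminant $\Delta$ and class number $h\leq\Delta^{1/8}$. Outside a set of fields of density zero, the rank is at least $\Delta^{3/10-\ve}h^{-6/5}$. For small $h$ this passes $\Delta^{1/4}$, the limit of the method of minimal vectors. The proof rests on counting triples of integers of small norm that can be represented by pairwise non-orthogonal vectors.
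\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic lattice over the ring of integers of a real quadratic field $K$ is universal if every totally positive integer of $K$ is among its values. Such lattices always exist, and a basic open problem is to determine how their least rank $R(K)$ grows with the discriminant $\Delta$. Blomer and Kala \cite{BK1}, \cite{Ka} proved that the least rank is unbounded. They did so by finding integers of small norm that can be represented only by pairwise orthogonal vectors.

Later the same authors obtained the upper bound $R(K)\ll\Delta^{1/2}(\log\Delta)^2$, and showed that a diagonal universal form needs $\gg\Delta^{1/2}$ variables if $K$ has a unit of norm $-1$ \cite[Theorems 1 and 2]{BK2}. For general lattices, the main source of lower bounds is the method of Yatsyna \cite{Ya} and Kala--Tinkov\'a \cite{KT}, which counts minimal vectors of a trace form (see \cite{Ol} for a recent development). If $u$ is the largest partial quotient of odd index in the continued fraction attached to $K$, the method gives rank $\gg u$ for classical lattices, but only $R(K)\gg\sqrt u$. Since $u\ll\Delta^{1/2}$, it cannot give more than $R(K)\gg\Delta^{1/4}$. It also underlies the estimate $R(K)\geq\Delta^{1/24-\ve}$, which Kala, Yatsyna and \.Zmija \cite[Theorem 1.1]{KYZ} state for almost all $K$, with no condition on the class number $h$.

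Here we pass the exponent $1/4$ for typical fields of small class number. Theorem \ref{main} says that if $h\leq\Delta^{1/8}$, then
$$R(K)\geq\frac{\Delta^{3/10-\ve}}{h^{6/5}},$$
apart from a set of fields of density zero. The theorem is unconditional. Together with a conjecture of Hooley on class numbers, it gives $R(K)\geq\Delta^{3/10-\ve}$ for almost all real quadratic fields. We stress that it does not determine the true exponent, that it leaves exceptional fields, and that the abundance of fields with small class number is itself unproved.

The integers that we use are too large to force orthogonality. However, by a theorem of Rosenfeld \cite{Ro}, it is enough that no three of the representing vectors are pairwise non-orthogonal. We show that the norms of the Gram entries of three such vectors satisfy linear equations with small coefficients, in which $\Delta$ does not appear (Proposition \ref{relations}). This lets us count these triples over all fields at once (Proposition \ref{count}), and they turn out to be fewer than the available integers (Proposition \ref{norms}).

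\section{Ranks of universal lattices}

We regard each real quadratic field $K$ as a subfield of $\mathbb R$. We write $\OK$ for its ring of integers, $\Delta$ for its discriminant and $h$ for its class number. The conjugate, norm and trace of $\alpha\in K$ are $\alpha'$, $N(\alpha)$ and $\Tr(\alpha)$. The relation $\alpha\preceq\beta$ means that $\alpha\leq\beta$ and $\alpha'\leq\beta'$. Implied constants depend at most on $\ve$ and $\theta$.

The remaining conventions are as follows:
\begin{itemize}
\item a lattice is a finitely generated $\OK$-module $L$ that spans a totally positive definite quadratic space $(V,Q)$ over $K$ and satisfies $Q(L)\subset\OK$; its rank is $\dim_KV$
\item $B(v,w):=Q(v+w)-Q(v)-Q(w)$, which lies in $\OK$ for $v,w\in L$
\item $L$ is classical if $B(L,L)\subset2\OK$; we never assume this
\item $B(v,w)^2\preceq4Q(v)Q(w)$, by the Cauchy--Schwarz inequality in both embeddings
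\item $R(K)$ is the least rank of a lattice that represents all totally positive elements of $\OK$
\item $[\alpha]:=(\alpha-\alpha')/\sqrt\Delta$, so that $[\alpha']=-[\alpha]$
\item if $\alpha\in\OK$, then $[\alpha]\in\mathbb Z$, and $[\alpha]=0$ $\Leftrightarrow$ $\alpha\in\mathbb Z$
\item $\rad(n)$ is the product of the distinct primes that divide $n$
\item in a formula containing the indices $i,j,k$, we have $\{i,j,k\}=\{1,2,3\}$
\end{itemize}

Our substitute for the linear independence of orthogonal vectors is the following result.

\begin{theorem}[Rosenfeld \cite{Ro}]\label{rosenfeld}
Let $w_1,\dots,w_t$ be nonzero vectors in a Euclidean space of dimension $r$. If among any three of them some two are orthogonal, then $t\leq2r$.
\end{theorem}

\begin{proof}
We include the known argument with the trace of a cube (cf.\ \cite{Ro}, \cite{Pu}). Suppose that $t>2r$. Scale the vectors to length one, and let $G$ be their Gram matrix. The matrix $G-I$ has zero diagonal, and by assumption so does $(G-I)^3$. As $G$ is positive semidefinite of rank at most $r$, the eigenvalues of $G-I$ are $-1$, taken $t-r$ times, and some $y_1,\dots,y_r\geq-1$. Hence
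$$\sum_{\nu=1}^ry_\nu=\sum_{\nu=1}^ry_\nu^3=t-r=r\mu,$$
where $\mu:=(t-r)/r>1$. This gives the contradiction
$$0\leq\sum_{\nu=1}^r(y_\nu-\mu)^2(y_\nu+2\mu)=\sum_{\nu=1}^r(y_\nu^3-3\mu^2y_\nu+2\mu^3)=r\mu(1-\mu^2)<0.$$
\end{proof}

By a \emph{triangle} in $K$ we mean three totally positive elements $\alpha_1,\alpha_2,\alpha_3\in\OK$ together with three nonzero elements $\beta_1,\beta_2,\beta_3\in\OK$ such that
$$\beta_i^2\preceq4\alpha_j\alpha_k\qquad\text{for }i=1,2,3.$$
The \emph{norm} of the triangle is the triple $(N(\alpha_1),N(\alpha_2),N(\alpha_3))$. These notions depend only on the field, and not on any lattice.

\begin{prop}\label{rank}
Let $\mathcal A$ be a finite set of norms of totally positive elements of $\OK$. Suppose that at most $T$ triples of distinct elements of $\mathcal A$ are norms of triangles in $K$. Then
$$R(K)\geq\frac{|\mathcal A|-T}2.$$
\end{prop}

\begin{proof}
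Remove from $\mathcal A$ one entry of each such triple. At least $|\mathcal A|-T$ numbers remain. Let $L$ be a universal lattice, and for each remaining $n$ choose $v_n\in L$ with $N(Q(v_n))=n$. If $n_1,n_2,n_3$ were distinct and $v_{n_1},v_{n_2},v_{n_3}$ pairwise non-orthogonal, then $\alpha_i=Q(v_{n_i})$ and $\beta_i=B(v_{n_j},v_{n_k})$ would form a triangle of norm $(n_1,n_2,n_3)$. We have excluded this, and so Theorem \ref{rosenfeld} applies to the vectors $v_n$ in $V\otimes_K\mathbb R$.
\end{proof}

We can now state the main result. For comparison, the number of real quadratic fields with $\Delta\leq Z$ has order of magnitude $Z$.

\begin{theorem}\label{main}
a) Let $0<\ve\leq1/200$. Among the real quadratic fields with $\Delta\leq Z$ and $h\leq\Delta^{1/8}$, all but $O(Z^{1-\ve})$ satisfy
$$R(K)\geq\frac{\Delta^{3/10-\ve}}{h^{6/5}}.$$

b) Let $1/4\leq\theta<3/10$ and $\ve>0$. The number of real quadratic fields with $\Delta\leq Z$, $h=1$ and $R(K)\leq\Delta^\theta$ is $O(Z^{5\theta-1/2+\ve})$.
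\end{theorem}

To prove the theorem we need to estimate the two quantities in Proposition \ref{rank}. We bound $T$ from above in Section \ref{section triangles}. In Section \ref{section norms} we bound $|\mathcal A|$ from below and compare the two estimates.

\begin{remark}
A conjecture of Hooley \cite[Conjecture 7]{Ho} implies that, for each $\eta>0$, the fields with $h>\Delta^\eta$ have density zero (see the discussion after Theorem 1.2 in \cite{KP}). Under this conjecture, part a) gives $R(K)\geq\Delta^{3/10-\ve}$ for almost all $K$. Likewise, the Cohen--Lenstra heuristics \cite{CL} predict that $\gg Z/\log Z$ fields with $\Delta\leq Z$ have $h=1$, in which case the fields counted in b) are a negligible part of them.
\end{remark}

\section{Norms of triangles}\label{section triangles}

The aim of this section is to count the norms of triangles in all fields of large discriminant (Proposition \ref{count}). We begin by attaching rational integers to a triangle and finding the relations between them.

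Given a triangle, put
$$\eta_i:=\beta_i^2\alpha_j'\alpha_k',\qquad
\zeta_i:=\beta_j\beta_k\alpha_i'\beta_i',\qquad
\omega:=\beta_1\beta_2\beta_3\alpha_1'\alpha_2'\alpha_3',$$
and define the rational integers
$$n_i:=N(\alpha_i),\quad m_i:=N(\beta_i),\quad s_i:=\Tr(\eta_i),\quad g_i:=[\eta_i],\quad f_i:=[\zeta_i],\quad\ell:=[\omega].$$

\begin{prop}\label{relations}
Every triangle satisfies, for $i=1,2,3$:

a) $\ell f_i=m_ig_jg_k-n_if_jf_k$.

b) $m_jm_kg_i^2=m_i(n_jf_k^2+n_kf_j^2)+s_if_jf_k$.

c) $\Delta g_i^2=s_i^2-4m_i^2n_jn_k$.

d) If $f_i=0$, then $n_im_1m_2m_3$ is a perfect square. If $f_j=f_k=0$, then $g_i=0$.
\end{prop}

\begin{proof}
a) Multiplying out the definitions gives
\begin{equation}\label{products}
\zeta_j\zeta_k=m_jm_k\eta_i,\qquad
\omega\zeta_i=m_i\eta_j\eta_k,\qquad
\omega\zeta_i'=n_i\zeta_j\zeta_k,
\end{equation}
and also
\begin{equation}\label{mixed}
m_i\eta_j\eta_k'=m_in_i\,\beta_j^2(\beta_k')^2\alpha_j\alpha_k'=n_i\zeta_j'\zeta_k.
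\end{equation}
For all $x,y\in K$ we have $\Delta[x][y]=\Tr(xy)-\Tr(xy')$. Using \eqref{products} and then \eqref{mixed}, we get
\begin{align*}
\Delta\ell f_i&=\Tr(\omega\zeta_i)-\Tr(\omega\zeta_i')=m_i\Tr(\eta_j\eta_k)-n_i\Tr(\zeta_j\zeta_k)\\
&=m_i\bigl(\Tr(\eta_j\eta_k)-\Tr(\eta_j\eta_k')\bigr)-n_i\bigl(\Tr(\zeta_j\zeta_k)-\Tr(\zeta_j'\zeta_k)\bigr)\\
&=\Delta(m_ig_jg_k-n_if_jf_k).
\end{align*}

b) Any $x,y,z\in K$ satisfy $[x'y]z+[y'z]x+[z'x]y=0$. Take
$$x=\beta_i'\alpha_j,\qquad y=\beta_i\alpha_k',\qquad z=\beta_k\beta_j'.$$
Then $x'y=\eta_i$, $y'z=\zeta_k'$ and $z'x=\zeta_j'$, and so $g_iz=f_kx+f_jy$. Taking norms gives b).

c) This is the identity $\Delta[\eta_i]^2=\Tr(\eta_i)^2-4N(\eta_i)$.

d) If $f_i=0$, then $\zeta_i\in\mathbb Z$ and $\zeta_i^2=N(\zeta_i)=n_im_1m_2m_3$. If $\zeta_j$ and $\zeta_k$ are both rational, then so is $\eta_i$, by the first formula in \eqref{products}.
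\end{proof}

The relations in a) are useful because $f_i$ and $g_i$ are small. To quantify this, fix real numbers $X$ and $Z$ with
\begin{equation}\label{range}
1\leq Z^{1/4}\leq X\leq\tfrac16Z^{3/10},
\end{equation}
and put $F:=16X^2Z^{-1/2}$. Since $16^3<6^5$, we have
\begin{equation}\label{F}
F\geq16,\qquad F^3<X,\qquad\text{and hence}\qquad F<\tfrac12\sqrt X.
\end{equation}
Let $\mathcal P$ be the set of primes in the interval $(\frac12\sqrt X,\sqrt X]$, and let $\mathcal N$ be the set of products of two distinct primes from $\mathcal P$. Thus each $n\in\mathcal N$ is squarefree, satisfies $X/4<n\leq X$, and is coprime to every nonzero integer of absolute value at most $F$.

\begin{lemma}\label{sizes}
Let $\Delta\geq Z$, and consider a triangle in $K$ for which $n_1,n_2,n_3$ are distinct elements of $\mathcal N$. Then
$$1\leq|m_i|\leq4X,\qquad 0<s_i\leq8X^2,\qquad 1\leq|g_i|\leq F,\qquad |f_i|\leq F,$$
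and at most one of $f_1,f_2,f_3$ is zero.
\end{lemma}

\begin{proof}
We have $0<|\beta_i|\leq2(\alpha_j\alpha_k)^{1/2}$ and $0<|\beta_i'|\leq2(\alpha_j'\alpha_k')^{1/2}$. Therefore
$$0<|m_i|\leq4\sqrt{n_jn_k}\leq4X,\qquad 0<\eta_i\leq4n_jn_k\leq4X^2,\qquad|\zeta_i|\leq8n_i\sqrt{n_jn_k}\leq8X^2.$$
The same bounds hold for $\eta_i'$ and $\zeta_i'$, and the upper bounds in the lemma follow.

The number $N(\eta_i)=m_i^2n_jn_k$ is not a square, as $n_j$ and $n_k$ are distinct and squarefree. So $\eta_i$ is irrational and $g_i\neq0$. The last claim now follows from Proposition \ref{relations}d).
\end{proof}

Next we count the solutions of the equations in Proposition \ref{relations}a). Some care is needed with common factors of the coefficients.

\begin{lemma}\label{linear}
The number of integer solutions of the system
\begin{equation}\label{system}
\ell f_i=m_ig_jg_k-n_if_jf_k\qquad(i=1,2,3)
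\end{equation}
with $1\leq|f_i|,|g_i|\leq F$, $|m_i|\leq4X$ and $1\leq n_i\leq X$ is $O(X^{4+\ve}F)$ for every $\ve>0$.
\end{lemma}

\begin{proof}
Fix the six numbers $f_i,g_i$, and write
$$\Phi:=|f_1f_2f_3|,\qquad\Gamma:=|g_1g_2g_3|,\qquad P:=\Phi\Gamma,$$
$$M_i:=\max(|f_jf_k|,|g_jg_k|),\qquad d_i:=\gcd(f_jf_k,g_jg_k),\qquad
e:=\lcm_{i}\frac{d_i}{\gcd(d_i,f_i)}.$$
The product $M:=M_1M_2M_3$ is at least $\Phi^2$ and at least $\Gamma^2$, and so $M\geq P$.

In any solution $d_i$ divides $\ell f_i$, so that $e\mid\ell$. Moreover $|\ell f_i|\leq5XM_i$. Multiplying these three inequalities gives $|\ell|\leq5X(M/\Phi)^{1/3}$. As $e$ divides $\Phi$, we have $e\leq F^3<X$, and so the number of possible $\ell$ is at most
$$1+\frac{10X}e\left(\frac M\Phi\right)^{1/3}\leq\frac{11X}e\left(\frac M\Phi\right)^{1/3}.$$
For given $\ell$, two solutions $(m_i,n_i)$ of the $i$th equation differ by an integer multiple of $(f_jf_k,g_jg_k)/d_i$. Since $M_i\leq F^2<X$, there are at most $1+8Xd_i/M_i\leq9Xd_i/M_i$ of them. Altogether, the number of solutions with the given $f_i,g_i$ is
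\begin{equation}\label{fixed}
\ll X^4\cdot\frac{d_1d_2d_3}e\cdot\frac1{M^{2/3}\Phi^{1/3}}.
\end{equation}

We claim that
\begin{equation}\label{gcd}
\frac{d_1d_2d_3}e\leq\frac P{\rad(P)}.
\end{equation}
Only primes dividing $P$ occur on either side. Let $p$ be such a prime, let $v_p$ be the $p$-adic valuation, and put $a_i:=v_p(f_i)$, $c_i:=v_p(g_i)$. Then
$$v_p(d_i)=\min(a_j+a_k,c_j+c_k)\leq\tfrac12(a_j+a_k+c_j+c_k),$$
and summing over $i$ gives $v_p(d_1d_2d_3)\leq v_p(P)$. If this inequality is strict, there is nothing more to check at $p$. Otherwise $v_p(d_i)=a_j+a_k=c_j+c_k$ for all $i$. Then $a_i=c_i$ for all $i$, and the $a_i$ are not all zero. For the index $i$ with the least $a_i$ we get $v_p(d_i)-a_i=a_j+a_k-a_i\geq1$, and so $p\mid e$. In both cases $v_p(d_1d_2d_3/e)\leq v_p(P)-1$, which proves \eqref{gcd}.

By \eqref{gcd} and $M\geq P$, the quantity in \eqref{fixed} is at most
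$$\frac{X^4P^{1/3}}{\Phi^{1/3}\rad(P)}=\frac{X^4\Gamma^{1/3}}{\rad(P)}\leq\frac{X^4F}{\rad(P)}.$$
It remains to sum over $f_i,g_i$. We have $P\leq F^6<X^2$, and by the divisor bound each value of $P$ comes from $O(X^{\ve/2})$ choices. Finally, Rankin's trick gives
$$\sum_{P\leq X^2}\frac1{\rad(P)}\leq X^{\ve/2}\sum_{P=1}^\infty\frac1{P^{\ve/4}\rad(P)}
=X^{\ve/2}\prod_p\left(1+\frac1{p(p^{\ve/4}-1)}\right)\ll X^{\ve/2}.$$
\end{proof}

Denote by $T_K$ the number of triples of distinct elements of $\mathcal N$ that are norms of triangles in $K$.

\begin{prop}\label{count}
If $X$ and $Z$ satisfy \eqref{range}, then for every $\ve>0$
$$\sum_{K:\ \Delta\geq Z}T_K\ll\frac{X^{6+\ve}}{Z^{1/2}}.$$
\end{prop}

\begin{proof}
The sum counts quadruples $(K,n_1,n_2,n_3)$, and we have to show that there are $O(X^{4+\ve}F)$ of them. Choose one triangle for each quadruple. Its invariants obey the bounds of Lemma \ref{sizes}. We distinguish two cases.

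\smallskip

a) $f_1f_2f_3\neq0$. The numbers $\ell,f_i,g_i,m_i,n_i$ form one of the solutions counted in Lemma \ref{linear}. They determine $s_1$ by Proposition \ref{relations}b), and then $\Delta$ by Proposition \ref{relations}c). So they determine the quadruple, and this case contributes $O(X^{4+\ve}F)$.

\smallskip

b) $f_1f_2f_3=0$. By symmetry we may assume that $f_1=0$, and then $f_2f_3\neq0$. Proposition \ref{relations}a) gives $m_1g_2g_3=n_1f_2f_3$. As $n_1$ is coprime to $g_2g_3$, we have
$$m_1=\kappa n_1\qquad\text{with }\kappa\in\mathbb Z,\ 1\leq|\kappa|\leq16.$$
By Proposition \ref{relations}d), the number $\kappa m_2m_3$ is a perfect square.

Write $f_2=d\varphi_2$ and $f_3=d\varphi_3$ with $d=\gcd(f_2,f_3)$, and put $\Psi:=\max(|\varphi_2|,|\varphi_3|)\leq F$. Multiply the equation of Proposition \ref{relations}b) for $i=1$ by $\kappa/d^2$. Its left side becomes the square of a rational number, and its right side becomes an integer. Hence there is $y\in\mathbb Z$ such that
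\begin{equation}\label{square}
y^2=\kappa^2n_1(n_2\varphi_3^2+n_3\varphi_2^2)+\kappa s_1\varphi_2\varphi_3,
\end{equation}
and Lemma \ref{sizes} shows that $y\ll X\Psi$.

For given $\varphi_2,\varphi_3$ there are thus $O(X^2\Psi)$ choices of $\kappa,n_1,y$. Fix one of them. By \eqref{square},
$$\kappa^2n_1\varphi_3^2\,n_2\equiv y^2\pmod{\varphi_2}.$$
Here $n_1\varphi_3$ is coprime to $\varphi_2$, so $n_2$ is determined modulo $\varphi_2/\gcd(\varphi_2,\kappa^2)$. As $|\varphi_2|<X$, this leaves $O(X/|\varphi_2|)$ values of $n_2$. In the same way there are $O(X/|\varphi_3|)$ values of $n_3$. Once these are chosen, \eqref{square} determines $s_1$. Since $g_1\neq0$, Proposition \ref{relations}c) then shows that $K$ is generated by the square root of $s_1^2-4\kappa^2n_1^2n_2n_3$. So this case contributes
$$\ll\sum_{1\leq|\varphi_2|,|\varphi_3|\leq F}\frac{X^4\Psi}{|\varphi_2\varphi_3|}
=X^4\sum_{1\leq|\varphi_2|,|\varphi_3|\leq F}\frac1{\min(|\varphi_2|,|\varphi_3|)}\ll X^4F\log F.$$
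\end{proof}

\section{Norms of totally positive integers}\label{section norms}

We now show that in most fields of small class number, many elements of $\mathcal N$ are norms of totally positive integers (Proposition \ref{norms}). We then deduce Theorem \ref{main}.

We keep $X$, $Z$, $\mathcal P$ and $\mathcal N$ as in Section \ref{section triangles}. Let $\mathcal A_K$ be the set of those $n\in\mathcal N$ that are norms of totally positive elements of $\OK$.

\begin{prop}\label{norms}
Let $\ve>0$, let $Z$ be large enough in terms of $\ve$, and let $X$ satisfy \eqref{range}. Let $1\leq H\leq X^{1/2-\ve}$. Then all but $O(ZX^{-1}\log^2X)$ of the fields with $Z<\Delta\leq2Z$ and $h\leq H$ satisfy
$$|\mathcal A_K|\gg\frac X{H\log^2X}.$$
\end{prop}

\begin{proof}
By Chebyshev's estimates, $|\mathcal P|\asymp\sqrt X/\log X$. Consider the sum of Legendre symbols
$$S(a):=\sum_{p\in\mathcal P}\left(\frac ap\right).$$
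Expanding $S(a)^4$ gives the Jacobi symbols of modulus $p_1p_2p_3p_4\leq X^2$. For at most $3|\mathcal P|^2$ quadruples of primes this modulus is a square. For all others the symbol is a non-principal character, whose sum over any interval is at most $X^2$ in absolute value. Therefore
$$\sum_{1\leq a\leq2Z}S(a)^4\leq6Z|\mathcal P|^2+X^2|\mathcal P|^4.$$
As $X^3\leq Z$, the number of $a\leq2Z$ with $|S(a)|>|\mathcal P|/4$ is
$$\ll Z|\mathcal P|^{-2}+X^2\ll ZX^{-1}\log^2X.$$

Let $K$ be a field with $Z<\Delta\leq2Z$, $h\leq H$ and $|S(\Delta)|\leq|\mathcal P|/4$. Only $O(\log Z)$ primes ramify in $K$. So the number $t$ of primes in $\mathcal P$ that split in $K$ satisfies $t\geq|\mathcal P|/3\geq4H$ when $Z$ is large. Choose one prime ideal above each of these primes. There are at most $2H$ narrow ideal classes. By the Cauchy--Schwarz inequality, the number of unordered pairs $\{\mathfrak p,\mathfrak q\}$ of distinct chosen ideals that lie in the same narrow class is at least
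$$\frac12\left(\frac{t^2}{2H}-t\right)\geq\frac{t^2}{8H}\gg\frac X{H\log^2X}.$$
Take such a pair, lying above the primes $p$ and $q$. The ideal $\mathfrak p\mathfrak q'$ is narrowly equivalent to $\mathfrak q\mathfrak q'=q\OK$, so it has a totally positive generator. The norm of this generator is $pq$. Thus $pq\in\mathcal A_K$, and different pairs give different products.
\end{proof}

Comparing this with the number of triangles gives the following estimate, of which both parts of Theorem \ref{main} are special cases.

\begin{prop}\label{dyadic}
Under the assumptions of Proposition \ref{norms}, all but $O(HX^5Z^{-1/2+\ve})$ of the fields with $Z<\Delta\leq2Z$ and $h\leq H$ satisfy
$$R(K)\geq\frac{X^{1-\ve}}H.$$
\end{prop}

\begin{proof}
We have $ZX^{-1}\leq X^5Z^{-1/2}$ by \eqref{range}, so we may discard the exceptions of Proposition \ref{norms}. Each remaining field with $T_K>|\mathcal A_K|/2$ has $T_K\gg X/(H\log^2X)$. By Proposition \ref{count}, the number of such fields is
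$$\ll\frac{X^{6+\ve}}{Z^{1/2}}\cdot\frac{H\log^2X}X\ll HX^5Z^{-1/2+\ve},$$
and we discard them too. For all other fields, Proposition \ref{rank} gives
$$R(K)\geq\frac{|\mathcal A_K|}4\gg\frac X{H\log^2X},$$
so that $R(K)\geq X^{1-\ve}/H$ when $Z$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By summing over dyadic ranges, it suffices to treat the fields with $Z<\Delta\leq2Z$, where $Z$ is large.

a) Divide the fields with $h\leq\Delta^{1/8}$ into $O(\log Z)$ groups according to the power of two $H$ for which $H/2<h\leq H$. Then $H\leq4Z^{1/8}$. For each group put
$$X:=Z^{3/10-\ve/2}H^{-1/5}.$$
Since $\ve\leq1/200$ and $Z$ is large, we have $Z^{27/100}\leq X\leq\frac16Z^{3/10}$ and $X^{1/2-\ve}\geq Z^{13/100}\geq H$. So Proposition \ref{dyadic} applies. It leaves
$$O(HX^5Z^{-1/2+\ve})=O(Z^{1-3\ve/2})$$
exceptions in each group, and hence $O(Z^{1-\ve})$ in total. Every other field satisfies
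$$R(K)\geq\frac{X^{1-\ve}}H\geq\frac{XZ^{-3\ve/10}}H=\frac{Z^{3/10-4\ve/5}}{H^{6/5}}\geq\frac{\Delta^{3/10-\ve}}{h^{6/5}}.$$

b) Choose $0<\delta\leq\ve/6$ with $\theta+\delta<3/10$. Apply Proposition \ref{dyadic} with $H=1$, $X=Z^{\theta+\delta}$, and $\delta$ in place of $\ve$. Apart from $O(Z^{5\theta-1/2+6\delta})$ exceptions, we get $R(K)\geq Z^{\theta+7\delta/10}>\Delta^\theta$.
\end{proof}

We close with a heuristic explanation of the exponent, which plays no part in the proofs. Let $h=1$, and take two totally positive integers $\alpha_1,\alpha_2$ of norm about $X<\sqrt\Delta$. The condition $\beta^2\preceq4\alpha_1\alpha_2$ defines a rectangle of area about $X$, while $\OK$ has covolume $\sqrt\Delta$. So a nonzero solution $\beta$ should exist with probability about $X/\sqrt\Delta$. Among $X$ such integers we then expect about $X^3/\sqrt\Delta$ pairs that admit a nonzero $\beta$, and about $X^6/\Delta^{3/2}$ triangles.

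The pairs begin to outnumber the integers at $X=\Delta^{1/4}$, and the triangles at $X=\Delta^{3/10}$. Proposition \ref{count} gives the expected upper bound for the number of triangles on average over $K$, up to a factor $X^\ve$. Thus $3/10$ appears to be the limit of Proposition \ref{rank}, and getting closer to the exponent $1/2$ of the upper bound will probably require configurations of more than three vectors.

\end{document}
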